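# Fast Streaming Coloring Despite Determinism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic semi-streaming algorithm that colors any $n$-node graph of maximum degree $\Delta$ with $\Delta+1$ colors in $O(\log\log n)$ passes. For $\Delta=n^{\Omega(1)}$, this is exponentially fewer than the $O(\log\Delta\log\log\Delta)$ passes of [Assadi, Chakrabarti, Ghosh, Stoeckl, PODS'23], and than the $O(\sqrt{\log\Delta})$ passes that [Chechik, Chen, Zhang, 2026] use for $O(\Delta)$ colors.

A deterministic streaming algorithm can count conflicts but cannot see palettes. Distance-2 coloring in CONGEST faces the same obstacle, and we build on the way [Flin, Halldórsson, Nolin, DISC'23] overcome it.

## 1 Introduction

In the semi-streaming model, the edges of a simple $n$-node graph $G=(V,E)$ arrive in an adversarial order. An algorithm has $\widetilde O(n)=n\operatorname{poly}\log n$ bits of memory and may read the stream several times. The goal is to use few passes.

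With randomness, one pass suffices to color $G$ with $\Delta+1$ colors [ACK19]. Without it, one pass can require $\exp(\Delta^{\Omega(1)})$ colors [ACS22]. This led Assadi, Chakrabarti, Ghosh and Stoeckl [ACGS23] to ask how many passes a deterministic $(\Delta+1)$-coloring needs. They achieved $O(\log\Delta\log\log\Delta)$. To our knowledge, it has remained open whether a sublogarithmic number is possible.

**Our Contribution.** We show that a doubly logarithmic number suffices.

**Theorem 1.** *There is a deterministic streaming algorithm that colors any $n$-node graph of maximum degree $\Delta$ with $\Delta+1$ colors, using $O(\log\log n)$ passes and $\widetilde O(n)$ bits of memory.*

The algorithm is uniform, and the memory bound includes all of its workspace. It uses exhaustive search, so its running time is exponential, whereas that of [ACGS23] is polynomial.

### 1.1 Related Work

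Assadi, Chen and Sun [ACS22] gave the first deterministic semi-streaming coloring algorithms: $O(\Delta^2)$ colors in two passes, and $O(\Delta)$ colors in $O(\log\Delta)$ passes. The number of colors was brought down to $\Delta+1$ in [ACGS23], which also handles lists. Recently, Chechik, Chen and Zhang [CCZ26] obtained $(1+\epsilon)\Delta$ colors in $O(\epsilon^{-1}\sqrt{\log\Delta})$ passes for constant $\epsilon$. Theorem 1 uses fewer colors than theirs, and fewer passes once $\log\Delta\gg(\log\log n)^2$.

Several of our ingredients come from randomized coloring: the sparse-dense decomposition [Reed98], colorful matchings [ACK19], the synchronized color trial [HKNT22], and reserved colors [FGHKN23]. Recovering a simple graph from a sparsifier is an idea of Assadi, Khanna and Putterman [AKP25]. We credit other tools where we use them.

**Open Problems.** We do not determine the exact number of passes, as the lower bound of [ACS22] only excludes one. We also do not know how to obtain Theorem 1 in polynomial time, with lists, or with edge deletions.

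### 1.2 Our Techniques in a Nutshell

**Coloring Without Palettes.** Flin, Halldórsson and Nolin [FHN23] color a graph whose nodes can learn neither their degrees nor their palettes. They substitute quantities that can be aggregated. *Pseudo-degrees* count 2-paths in place of neighbors, and the *clique palette* of a dense cluster stands in for the palettes of its members. Their key idea is that slack pays for the errors of these substitutes. A feedback loop between slack and degree, called SliceColor, then reduces degrees doubly exponentially with one color trial per round. We follow this plan.

**Challenges.** Counters can identify a hash function with few monochromatic edges. They do not say where those edges lie, and the adversary may concentrate them. The nodes that fail may then keep their full degree, and a color trial may create no slack.

**Pseudo-Degrees From a Proxy.** One pass gives us an implicit simple graph that is spectrally close to $G$. We count short paths that combine proxy edges with one monochromatic edge of $G$. These counts are linear in the stream, so we can control them for all nodes at once. This forces the spectral radius of the uncolored graph to drop, which is enough to run the feedback loop.

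**Slack From Long Walks.** We color many small samples of $G$. They yield no slack only if they all resemble disjoint unions of cliques. In that case adjacency is nearly transitive in the samples, so a walk of length $O(\log\Delta)$ ends next to its starting point. This exhibits a near-clique of size about $\Delta$ in $G$. The sparse part of the graph therefore leaves $\Delta/\operatorname{poly}\log n$ colors unused.

**Using Every Color.** An almost-clique may need nearly all colors. We equip some of its nodes with conflict-free lists that form an expander, and color these nodes last. Synchronized trials use up the rest of the clique palette. The accounting of [FHN23] shows that enough list colors remain.

### 1.3 Organization of the Paper

Section 2 introduces our tools and Section 3 outlines the algorithm. Section 4 colors the dense nodes and proves Theorem 1. Sections 5 and 6 reduce degrees and generate slack, and Section 7 colors the last nodes. The appendices prove the lemmas of Section 2.

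## 2 Preliminaries & Definitions

**Graphs.** Let $A$ be the adjacency matrix of $G$, and let $\|\cdot\|$ be the Euclidean or spectral norm. For $U\subseteq V$, let $\lambda(U)=\|A[U]\|$, and let $\Pi_U$ be the diagonal projection onto $U$. The all-ones matrix is $J$, and $\rho(\cdot)$ is the spectral radius. All partial colorings are proper. A color is *fresh* if no node has it yet.

**Parameters.** Let $L=\lceil\log_2 n\rceil$, with $n$ large. One pass computes $\Delta$. We assume $\Delta\ge L^{C_0}$ for a constant $C_0$ chosen last, since otherwise we store $G$. A number in $(0,1]$ is *moderate* if it is at least $L^{-O(1)}$. A set is *negligible* if its size is at most $n/\Delta^{c}$ for an absolute constant $c>0$.

**Local Computation.** We often search through all objects that have $\widetilde O(n)$-bit descriptions. Testing a spectral inequality between rational matrices with computable entries takes only polylogarithmic extra space, through the characteristic polynomial [Ber84, Bor77].

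**Concentration.** An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $n^{O(1)}e^{-L^4}$. We use two standard bounds.

- *Chernoff.* Suppose variables in $[0,b]$ are exposed one by one, and their conditional means sum to at most $\mu$. For constant $\beta>0$, their sum is at most $(1+\beta)\mu+O(bL^4)$ w.o.p. By truncation, it suffices that the bound $b$ holds w.o.p.
- *Matrix Hoeffding* [Tro12]. Let $X_i$ be independent centered symmetric matrices of dimension at most $n$, with $X_i^2\preceq B_i$ for fixed $B_i$. Then $\Pr(\|\sum X_i\|\ge t)\le 2n\exp(-t^2/(8\|\sum B_i\|))$.

### 2.1 Summaries of the Stream

The next three lemmas are proved in Appendix A.

**Lemma 2.1 (Summary).** *Consider a stream of at most $m\le n^2$ items and at most $2^\Lambda$ indices, where $L\le\Lambda\le\widetilde O(n)$. For each index $s$ and item $e$, let $M_{s,e}$ be a positive semidefinite matrix of dimension at most $n$ and norm at most $1$, computable from memory. Let $M_s=\sum_eM_{s,e}$. For $\beta\in(0,1)$ and $R>0$, one pass storing $O((1+m/R)L)$ weighted items gives weighted sums $\widetilde M_s$ such that, for all $s$,*
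$$\pm(\widetilde M_s-M_s)\preceq\beta M_s+O(R\Lambda L^2/\beta)\,I .$$

**Lemma 2.2 (Proxy).** *For $U\subseteq V$ and $\delta\in(0,1)$, one pass and $|U|\operatorname{poly}(L/\delta)$ bits give access to a simple graph on $U$ of maximum degree at most $\Delta$, whose adjacency matrix $A^*$ satisfies $\|A^*-A[U]\|\le\delta\Delta$.*

Consider $\operatorname{poly}(n)$ independent variables, uniform on a common range of size $\operatorname{poly}(n)$. A *statistic* over a set $F$ of edges, recognizable on arrival, is a sum $Z=Z_0+\sum_{e\in F}Z_e$. Here $Z_0\le\operatorname{poly}(n)$ is computable from memory, and $Z_e=O(1)$ is computable from memory and $e$. Each is a sum of nonnegative functions of at most two variables.

**Lemma 2.3 (Selection).** *Suppose that $\operatorname{poly}(n)$ statistics each satisfy $Z\le\tau_Z$ w.o.p., for known $\tau_Z\ge1$. For any constant $\beta>0$, one pass finds values of the variables with $Z\le(1+\beta)\tau_Z$ for all $Z$. For statistics with $F=\emptyset$, the same holds with $|Z-\mu_Z|$ in place of $Z$, for known $\mu_Z$. All statistics that share $F$ and have thresholds at least $\tau$ together store $\widetilde O(1+|F|/\tau)$ edges.*

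In particular, thresholds of at least $\Delta/L^{O(1)}$ are always affordable.

### 2.2 Sparse-Dense Decomposition

Fix $\eta=L^{-10}$ and $\varepsilon=\eta^2/64$. For a node $v$ in a set $K$, its *external degree* $e_v$ counts its neighbors outside $K$. Its *anti-degree* $a_v$ counts its non-neighbors in $K\setminus\{v\}$. The following is proved in Appendix B.

**Lemma 2.4.** *Two passes partition $V$ into a set $S$ of sparse nodes and into almost-cliques such that:*

1. *every almost-clique $K$ has $(1-\eta)\Delta\le|K|\le\Delta$, and $e_v,a_v\le\eta\Delta$ for all $v\in K$;*
2. *every $x\in[0,1/\Delta]^S$ with $\sum_vx_v\le1$ satisfies $x^\top A[S]x\le1-\varepsilon$.*

Nodes of almost-cliques are called *dense*.

## 3 Detailed Overview of the Full Algorithm

> **Algorithm 1: High-Level Algorithm**
>
> 1. Compute the decomposition (Lemma 2.4).
> 2. Color the sparse nodes, leaving some colors in reserve (Section 6).
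> 3. Try the heavy colors and compute colorful matchings (Section 4.3).
> 4. Select absorbers and their lists (Section 4.4).
> 5. Color the other dense nodes (Section 4.5).
> 6. Color the absorbers (Section 4.6).
> 7. Color the negligible set left by the previous steps (Section 7).

**Reducing Degrees with Slack.** Steps 2 and 5 use our counterpart of SliceColor, in which $\lambda$ replaces the maximum degree.

**Proposition 3.1.** *Let $\lambda(U)\le D\le\Delta$ and let $\sigma$ be moderate. In $O(\log\log n)$ passes, we can color all but a negligible subset of $U$ with at most $D+\sigma\Delta$ fresh colors.*

**Coloring Sparse Nodes (Step 2).** On $S$, a preliminary step lowers $\lambda$ by more than the number of colors it spends. Proposition 3.1 preserves this gain.

**Proposition 3.2.** *For some moderate $\alpha\le\eta$, we can color all but a negligible subset of $S$ with at most $(1-\alpha)\Delta$ colors in $O(\log\log n)$ passes.*

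We fix a set $R_{\rm res}\subseteq[\Delta+1]$ of $\lfloor\alpha\Delta\rfloor$ *reserved* colors that Step 2 does not use.

**Coloring Dense Nodes (Steps 3 to 6).** The absorbers stay uncolored until Step 6, which gives the other dense nodes $\Omega(\Delta)$ temporary slack. The few nodes that fail repeatedly in Step 5 take reserved colors.

**Proposition 3.3.** *After Step 2, we can color all but a negligible set of dense nodes in $O(\log\log n)$ passes.*

**Coloring the Last Nodes (Step 7).** Each remaining node now has $\Delta^{\Omega(1)}$ words of memory.

**Proposition 3.4.** *A partial $(\Delta+1)$-coloring whose uncolored set is negligible can be completed in $O(1)$ passes.*

All four propositions use $\widetilde O(n)$ bits.

## 4 Coloring Dense Nodes

There is a constant $d\ge 100$ such that, for every large $N$, some $d$-regular bipartite graph $\Gamma$ with $N$ vertices per side satisfies
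$$e_\Gamma(X,Y)\le \frac{d|X||Y|}{N}+\frac d{100}\sqrt{|X||Y|}\tag{1}$$
for all $X,Y$ on opposite sides. The double cover of a random regular graph works, by [Fri08] and the expander mixing lemma. We find $\Gamma$ by search. Set
$$\nu=\frac1{10d^2},\quad \zeta=\frac\nu{100},\quad r_0=\Big\lfloor\sqrt{\Delta/3}\Big\rfloor,\quad N=\lfloor\zeta r_0^2\rfloor,\quad r_1=\Big\lfloor\frac{\sqrt N}{2d}\Big\rfloor,\quad T=\frac{r_1^2}{20}.$$
Thus $r_0^2$, $r_1^2$, $N$ and $T$ are all $\Theta(\Delta)$. Fix a set $R_{\rm abs}$ of $N-\lceil\nu N\rceil$ colors disjoint from $R_{\rm res}$. All almost-cliques are handled in parallel, and each can afford $\widetilde O(\Delta)$ counters.

### 4.1 Inliers & Loads

**Lemma 4.1.** *In $O(1)$ passes, each almost-clique $K$ finds an integer $a_K\le\eta\Delta$, a set of $2a_K$ disjoint anti-edges, and a set $I_K$ of $r_0^2$ other nodes with $a_v\le a_K$, called inliers.*

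*Proof.* Let $a_K$ be a median anti-degree. Then $K$ has at least $a_K|K|/4$ anti-edges. While fewer than $2a_K$ have been chosen, at least $a_K|K|/4-4a_K\eta\Delta\ge a_K|K|/8$ of them avoid the chosen nodes.

Split the pairs $\{i,j\}$ of unchosen nodes into $|K|$ matchings according to $i+j\bmod|K|$. One pass of counting finds a matching with at least $a_K/8$ anti-edges, and another pass identifies them. Sixteen repetitions suffice. At least $|K|/2-4a_K\ge r_0^2$ nodes then qualify as inliers. ∎

Our procedures *offer* colors to dense nodes. Offering $c$ to $w\notin K$ adds $|N(w)\cap I_K|\le\eta\Delta$ to the *load* of $(K,c)$. A round of offers is *balanced* if it adds $O(\eta\Delta L^4)$ to every load. We will have $O(\log\log n)$ balanced rounds, which add $o(\Delta)$ to each load in total.

**Fact 4.2.** *If dense nodes receive their offers independently, and each is offered any given color with probability $O(1/\Delta)$, then the round is balanced w.o.p.*

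Indeed, the expected added load is $O(\eta\Delta)$ and Chernoff applies. Loads are statistics, so Lemma 2.3 can enforce balance.

### 4.2 Synchronized Color Trial

A colored node *protects* its color, and an uncolored absorber (Section 4.4) protects the at most $d$ colors of its list. A *unit* is an uncolored node of $K$, or an anti-edge of $K$ with uncolored endpoints. The next lemma has coefficient exactly one on $U_K$, which our accounting requires.

**Lemma 4.3.** *Let $r^2=\Theta(\Delta)$. Suppose each $K$ has $u_K$ disjoint units and $t_K$ trial colors unused in $K$, with $\max(u_K,t_K)=r^2$. Let $U_K$ count the triples $(v,w,c)$ where $v$ lies in a unit of $K$, $w\in N(v)\setminus K$, and $w$ protects the trial color $c$. Let $E_K$ count the edges between units of $K$ and units of other almost-cliques.*

*In $O(1)$ passes and with balanced offers, each $K$ gives distinct trial colors to at least*
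$$\min(u_K,t_K)-\frac{U_K}{r^2}-O\Big(\frac{t_K}{r^2}+\frac1L\Big)\frac{E_K}{r^2}-\Delta^{0.9}$$
*units. No unit takes a color protected or taken by an external neighbor.*

*Proof.* Pad units and colors with dummies that never conflict, and index both by $\mathbb Z_r^2$. Each $K$ has independent uniform shifts $x_j,y_i\in\mathbb Z_r$. Color $(i,j)$ goes to *block* $i'=i+x_j$, where it is offered to unit $(i',j+y_{i'})$. This is a bijection, so $\min(u_K,t_K)$ real units are offered real colors.

A *conflict* is an edge from a unit offered $c$ to an external node that protects $c$ (type 1) or is offered $c$ (type 2). Units without conflicts adopt their offers. The expected numbers of conflicts of the two types are $U_0=U_K/r^2$ and $P_0\le t_KE_K/r^4$.

We fix all the $x_j$ in one stage and all the $y_i$ in a second. Consider a stage, and let $U$ and $P$ be the expected numbers of conflicts of $K$ before it. Each shift $p$ of this stage controls at most $r$ colors. Let $z_p(a)$ be their expected number of type-1 conflicts given $p=a$. For a shift $p'$ of another almost-clique, let $z_{pp'}(a,a')\le4r$ be the expected number of type-2 conflicts between the colors of $p$ and those of $p'$, given both values. Put
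$$\bar z_p(a)=z_p(a)+\sum_{p'}\mathbb E_{a'}\,z_{pp'}(a,a').$$
One pass computes all $z_p(a)$ and $\bar z_p(a)$ exactly, with $O(r^2)$ counters per almost-clique.

If $p$ takes a value with $\bar z_p>r$, we *abandon* it, turning its colors into dummies. Define two quantities for $K$:

- $X$ is the sum, over the shifts of $K$, of $r$ if the shift is abandoned and of $z_p$ otherwise.
- $Y$ is the sum of $z_{pp'}$ over non-abandoned pairs with $p$ in $K$.

The terms of $X$ are independent, lie in $[0,r]$, and are at most $\bar z_p$. Hence $\mathbb EX\le U+P$, and $|X-\mathbb EX|=O(r^{3/2}L^2)$ w.o.p.

For $Y$, first expose the shifts outside $K$. For every non-abandoned value $a$ of $p$, the sum $\sum_{p'}z_{pp'}$ has mean at most $r$, so it is $O(rL^4)$ w.o.p. The conditional mean of $Y$ is a sum of independent terms, one for each $p'$. Each term is at most $r$, because it is zero unless $\bar z_{p'}\le r$. So this conditional mean is $O(P+rL^4)$ w.o.p. Exposing the shifts of $K$ now gives $Y=O(P+rL^8)$ w.o.p.

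The statistic $X$ is computable from the counters, while $Y$ is a statistic over $E_K$ edges. Lemma 2.3, with $\widetilde O(r^2)$ memory per almost-clique, finds shifts such that
$$X\le U+P+O(r^{3/2}L^2),\qquad Y=O\big(P+rL^8+E_K/(r^2L)\big).$$
After the stage, $X$ bounds the newly abandoned colors plus the new value of $U$, and $Y$ is the new value of $P$. Over both stages, abandoned colors and conflicts therefore total at most $U_0+O(P_0+E_K/(r^2L)+r^{3/2}L^2)$.

It remains to balance the offers. Given the $x_j$, the expected added load of $(K,c)$ has one term for each other almost-clique. These terms are independent and at most $2\eta\Delta$, and their sum has mean $O(\eta\Delta)$. So the sum is $O(\eta\Delta L^4)$ w.o.p., which we enforce in the first stage. The same argument then bounds the actual load in the second stage. ∎

### 4.3 Heavy Colors & Colorful Matching

A color is *heavy* for $K$ if more than $T$ edges join $I_K$ to sparse nodes of that color. There are $O(\eta\Delta)$ heavy colors. Among the edges from $I_K$ to $V\setminus K$, let $H_K$ count those to sparse nodes with a heavy color, and let $F_K$ count all the others.

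Apply Lemma 4.3 with $r=r_0$, the inliers as units, and the heavy colors as trial colors. Here $U_K=H_K$ and $E_K\le F_K$. The number of heavy colors still unused in $K$ is thus at most
$$\frac{H_K+o(F_K)}{|I_K|}+\Delta^{0.9}.\tag{2}$$

Apply the lemma again, with the $2a_K$ anti-edges as units, and with $r_0^2$ trial colors that are neither heavy nor in $R_{\rm res}\cup R_{\rm abs}$. Now $U_K,E_K\le4a_K\eta\Delta$, so at least $a_K-\Delta^{0.9}$ anti-edges are colored. They form the *colorful matching*.

The *clique palette* $\Psi(K)$ is the set of colors unused in $K$. Let $K^\circ$ be the set of uncolored nodes of $K$. The following is the form of the accounting in [FHN23] that we need.

**Lemma 4.4 (Slack in the Clique Palette).** *From now on,*
$$|\Psi(K)|\ge|K^\circ|+\frac{H_K+F_K}{|I_K|}-\Delta^{0.9}.$$

*Proof.* Each colored anti-edge saves one color, so $|\Psi(K)|\ge\Delta+1-|K|+|K^\circ|+a_K-\Delta^{0.9}$. An inlier has degree $|K|-1-a_v+e_v\le\Delta$ and $a_v\le a_K$. Hence $\Delta+1-|K|+a_K\ge e_v$. Averaging over $I_K$ gives the claim. ∎

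### 4.4 Selecting Absorbers

We prepare a flexible set of nodes, in the spirit of the absorbing method [RRS06]. Call the left vertices of $\Gamma$ *positions*. Greedily choose $\lceil\nu N\rceil$ right vertices with disjoint neighborhoods, and call them *blanks*. Identify the other right vertices with the colors of $R_{\rm abs}$. The *list* of a position is its set of neighboring colors.

**Lemma 4.5.** *In $O(1)$ passes and with balanced offers, each $K$ deletes at most $11\zeta N$ vertices of $\Gamma$ and places a distinct uncolored inlier, called an absorber, at every surviving position. Moreover:*

1. *every surviving vertex has at least $0.9d$ surviving neighbors;*
2. *the surviving colors are unused in $K$;*
3. *the list of an absorber contains no color protected by an external neighbor.*

*Proof.* Let $I'$ be the set of uncolored inliers, so $|I'|=(1-o(1))r_0^2$. Each picks a uniform position and is offered its list. We enforce balance and two further conditions with Lemma 2.3.

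First, at most $(1+\zeta)|I'|^2/N$ ordered pairs of distinct nodes of $I'$ share a position. This follows by exposing the nodes one by one, since each position is picked $O(L^4)$ times w.o.p. By Cauchy–Schwarz, at least $N/(1+\zeta+N/|I'|)\ge(1-3\zeta)N$ positions are then picked.

Second, $O(\eta\Delta L^4)=o(N)$ edges join some $v\in I'$ to an external node whose color or offered list meets the list of $v$. Indeed, given the choices outside $K$, the nodes of $I'$ contribute independently. Each contributes at most $\eta\Delta$, with mean at most $d^2\eta\Delta/N$.

One more pass identifies the endpoints of these edges. At least $(1-4\zeta)N$ positions were picked by a node that is not such an endpoint, and we keep one such node for each. Delete the other positions and the heavy colors. This deletes at most $x=\lceil5\zeta N\rceil$ vertices, and gives items 2 and 3.

As in [Upf94], repeatedly delete any vertex with more than $0.1d$ deleted neighbors. If $2x$ vertices were ever deleted, they would span more than $0.1dx$ edges. But (1) allows at most $dx^2/N+dx/100$, which is smaller. ∎

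### 4.5 Coloring the Other Dense Nodes

**Lemma 4.6.** *In $O(\log\log n)$ passes, we can color all but a negligible set of the remaining dense non-absorbers, without using $R_{\rm abs}$. Afterwards, in each $K$:*

1. *all but $o(\Delta)$ non-absorbers have pairwise distinct colors;*
2. *all but $F_K/(4|I_K|)$ known colors, called overloaded, have load at most $3T+o(\Delta)$.*

*Proof.* Let $j_0=\lceil8r_0^2/T\rceil=O(1)$, $\alpha'=\alpha/2^{j_0+3}$ and $\delta=\alpha'/L^5$. Compute a proxy of $G$ with error $\alpha'\Delta$, and write $N^*(u)$ for its neighborhoods. Let $W$ be the set of uncolored dense non-absorbers. We maintain a bound $|N^*(u)\cap W|\le D$ for all $u$, starting from $D=\Delta$.

**Reducing proxy degrees.** As in [CCZ26], a round begins by pruning frequent colors. With the algorithm of [MG82], each $v\in W$ finds $O(1/\delta)$ colors that include every color held by more than $\delta\Delta$ of its neighbors. These colors, those used in its almost-clique $K$, and $R_{\rm res}\cup R_{\rm abs}$ are *forbidden* for $v$.

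Offer each $v\in W$ a uniform color of $[\Delta+1]$. Let $f(v)$ be the sum of:

- $1$, if the offer is forbidden;
- the number of external neighbors holding the color, if it is not forbidden;
- the number of other nodes of $W\cap(K\cup N(v))$ with the same offer.

Node $v$ adopts its offer if $f(v)=0$. Since $K$ has at least $(1-11\zeta)N$ absorbers,
$$\mathbb Ef(v)\le\frac{(1-\nu)N+|K|-(1-11\zeta)N+o(\Delta)}{\Delta+1}\le1-\nu'$$
for a constant $\nu'>0$.

The new proxy degree of $u$ is at most the pseudo-degree $Z_u=\sum_{v\in N^*(u)\cap W}f(v)$. Expose the offers outside $N^*(u)$ first, and charge each collision to its later node. The conditional means sum to $\mathbb EZ_u\le(1-\nu')D$. Each increment is at most $\delta\Delta+O(L^4)$ w.o.p. Thus, while $D\ge\alpha'\Delta$, Chernoff and Lemma 2.3 give balanced offers with $Z_u\le(1-\nu'/2)D$ for all $u$.

After $O(\log\log n)$ rounds we have $D\le\alpha'\Delta$, and so $\lambda(W)\le2\alpha'\Delta$. The graph $G[W\cap K]$ has minimum degree at least $|W\cap K|-1-\eta\Delta$. Hence $|W\cap K|=o(\Delta)$. Outside $W$, only the colorful matching repeats colors, which proves item 1.

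**Using reserved colors.** Proposition 3.1 gives all but a negligible subset of $W$ one of $3\alpha'\Delta$ provisional colors. We have no control on the loads of these colors, so we split them.

A node with provisional color $c$ picks $j\in[j_0]$ and then $i\in[2^j]$ uniformly. It is offered the color $(c,j,i)$ and adopts it. There are at most $2^{j_0+1}\cdot3\alpha'\Delta$ such triples, so they fit in $R_{\rm res}$.

Let $B_c$ count the edges from $I_K$ to external nodes with provisional color $c$. One pass computes these numbers, and $\sum_cB_c\le F_K$. By Chernoff and Lemma 2.3, we can keep the load of every $(c,j,i)$ below $3B_c/(j_02^j)+O(\eta\Delta L^4)$.

Call $(c,j,i)$ overloaded if $2^j<B_c/(j_0T)$. Summing the geometric series, at most $2F_K/(j_0T)\le F_K/(4|I_K|)$ colors are overloaded. ∎

### 4.6 Coloring the Absorbers

*Proof of Proposition 3.3.* Run the steps above. Let $C_K$ be the set of colors that survived in Lemma 4.5. They are still unused in $K$. By item 1 of Lemma 4.6, at least $|K|-N-o(\Delta)$ colors are used in $K$. Therefore
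$$|\Psi(K)\setminus C_K|\le\nu N+11\zeta N+o(\Delta)\le2\nu N\le r_1^2 .$$

**Using up the clique palette.** Greedily pick a set $Q$ of at least $N/(2d^2)$ absorbers whose positions have disjoint neighborhoods in $\Gamma$. Repeatedly apply Lemma 4.3 with $r=r_1$. The units are $r_1^2$ uncolored nodes of $Q$. The trial colors are the colors of $\Psi(K)\setminus C_K$ that are neither heavy nor overloaded. At most $2\nu N$ nodes are ever colored this way, so enough units remain.

In the first application, $U_K\le dF_K$ and $E_K\le F_K$. It leaves $O(F_K/\Delta)+\Delta^{0.9}$ trial colors unused.

Consider a later application with $t$ trial colors. Each contributes at most $T+3T+o(\Delta)\le r_1^2/4$ to $U_K$. Also $E_K\le\min(F_K,r_1^2\eta\Delta)$. So the number of colors left is at most
$$t/4+O(\eta t)+o(F_K/\Delta)+\Delta^{0.9}.$$
After $O(1)$ applications, at most $F_K/(4|I_K|)+O(\Delta^{0.9})$ remain. Adding the overloaded colors and the heavy colors counted in (2),
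$$|\Psi(K)\setminus C_K|\le\frac{H_K+F_K}{|I_K|}+O(\Delta^{0.9}).$$
By Lemma 4.4, $|C_K|\ge|K^\circ|-O(\Delta^{0.9})$.

**Matching.** Restrict $\Gamma$ to the set $B_K$ of uncolored absorbers and the colors $C_K$. Each position loses at most one blank, and each color loses at most one node of $Q$. So the minimum degree is at least $0.8d$.

We claim that some matching saturates the smaller side. Otherwise, König's theorem gives $X\subseteq B_K$ and $Y\subseteq C_K$ with no edge between them and $|X|+|Y|>\max(|B_K|,|C_K|)$. In the restricted graph, each of $X,Y$ is then larger than its neighborhood, and the two neighborhoods have total size less than $N$. Say that of $X$ has size less than $N/2$. Then (1) gives $0.8d|X|\le d|X|/2+d|X|/100$, a contradiction.

Matched absorbers adopt their colors. Their lists were protected throughout, so the coloring is proper. Only $O(\Delta^{0.9})$ absorbers per almost-clique remain uncolored, which is a negligible set overall. ∎

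### 4.7 Proof of Theorem 1

Apply Lemma 2.4 and then Propositions 3.2 and 3.3. This takes $O(\log\log n)$ passes, uses only colors of $[\Delta+1]$, and leaves a negligible set uncolored. Proposition 3.4 completes the coloring. ∎

## 5 Reducing The Degree With Slack

This section proves Proposition 3.1. We work on a set $U$ and write $A$ for $A[U]$. A matrix $P$ is *admissible* if it is symmetric, has entries in $[0,3]$, and has row sums at most $2\Delta$. Then $P^2$ has row sums at most $4\Delta^2$ and entries at most $6\Delta$.

Let $q=2^m$ and $k=\Delta/q$. For $h:U\to\mathbb F_2^m$ and a *direction* $g\in\mathbb F_2^m$, let $X_g$ be the adjacency matrix of the edges $uv$ with $h(u)+h(v)=g$. Let $D_g$ be its diagonal degree matrix, and let $D_*=\sum_gD_g$.

**Lemma 5.1 (Hashing).** *Let $P$ be admissible and computable from memory, and let $\delta<1$ and $k\ge L^5/\delta^2$. One pass storing $\widetilde O(|U|)$ edges finds $h$ such that, for all $g$,*
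$$\|P(X_g-A/q)P\|\le\delta k\Delta^2\quad\text{and}\quad\|P(D_g-D_*/q)P\|\le\delta k\Delta^2 .$$
*If all row sums of $P$ are at least $\sigma\Delta$, then each $X_g$ has $O(k|U|/\sigma^2)$ edges.*

*Proof.* Let $t=2L$, and draw $h$ from a $2t$-wise independent family with $O(L^2)$-bit seeds. For a nontrivial character $\chi$, let $S_\chi$ be the diagonal matrix of signs $\chi(h(v))$. Then
$$X_g-A/q=\frac1q\sum_{\chi\ne1}\chi(g)S_\chi AS_\chi .$$
The same identity holds for $D_g-D_*/q$, with $\operatorname{diag}(S_\chi AS_\chi\mathbf 1)$ on the right.

Expand $\mathbb E\operatorname{tr}(PS_\chi AS_\chi P)^t$ over sequences $a_1,b_1,\dots,a_t,b_t$ with weight $\prod_iA_{a_ib_i}(P^2)_{b_ia_{i+1}}$, where $a_{t+1}=a_1$. Only sequences in which every node occurs an even number of times contribute. So at least $t$ of the $2t$ steps go to an earlier node.

The total weight of an $A$-step is at most $\Delta$, and at most $t$ if it goes to an earlier node. For a $P^2$-step, these bounds are $4\Delta^2$ and $6t\Delta$. Summing over $a_1$ and over which steps go to earlier nodes, the expected trace is at most
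$$n\,4^t(4\Delta^3)^t(2t/\Delta)^t=n(32t\Delta^2)^t .$$
The count for the diagonal matrices is identical, with $(P^2)_{a_ia_{i+1}}$. Summing over $\chi$ shows that some seed makes both norms in the lemma $O(L\Delta^2)$ for all $g$.

To find a seed, note that $P(X_g+D_g)P$ and $PD_gP$ are sums over edges of positive semidefinite matrices of norm $O(\Delta)$. Estimate them for all seeds and directions with Lemma 2.1, using $R=\Delta$ and $\beta$ a small constant multiple of $\delta$. Their averages over $g$ are the target matrices, which have norm $O(k\Delta^2)$. Whenever a matrix or its estimate has that norm, the error is $O(\beta k\Delta^2+L^4\Delta^2/\beta)\le\delta k\Delta^2/8$. So some seed has all estimates within $\delta k\Delta^2/2$ of the estimated targets, and any such seed works.

Finally, $(\sigma\Delta)^2\,\mathbf 1^\top X_g\mathbf 1\le|U|\,\|PX_gP\|=O(|U|k\Delta^2)$. ∎

**Lemma 5.2 (Rounding).** *Let $P$ be admissible and $B\subseteq U$ be random, with $F=\mathbb E\,\Pi_B$. Suppose each event $v\in B$ is determined by a set of independent variables that meets the sets of at most $\Delta^{1/4}$ other nodes. Then some outcome has $\|P[B]\|\le\rho(PF)+\Delta^{0.9}$.*

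*Proof.* Split $U$ into at most $\Delta^{1/4}+1$ groups of independent events. Matrix Hoeffding in each group gives an outcome with $\|P(\Pi_B-F)P\|\le\xi$, where $\xi=O(\Delta^{1/4}\sqrt{L\Delta^3})$. Using this twice,
$$\|P[B]\|^2\le\|\Pi_BPFP\Pi_B\|+\xi=\|F^{1/2}P\Pi_BPF^{1/2}\|+\xi\le\rho(PF)^2+2\xi .$$
Since $\sqrt{2\xi}\le\Delta^{0.9}$, the lemma follows. ∎

**Lemma 5.3 (One Slice).** *Let $\Delta^{-1/200}\le\delta\le1/L$ and $\delta\le\beta\le1$. Suppose $\lambda(U)\le D$, where $\delta\Delta\le D\le\Delta$. With $C\ge D/2$ fresh colors, three passes leave an uncolored set $B\subseteq U$ such that*
$$\lambda(B)\le D':=(1+\beta)\frac{D^2}{4C}+\delta\Delta\qquad\text{and}\qquad|B|\le\frac{D'}{\beta D}|U| .$$
*The additional memory is $|U|\delta^{-c_1}$ bits, for an absolute constant $c_1\ge1$.*

*Proof.* If $|U|\le C$, use distinct colors. Otherwise, compute a proxy $A^*$ with error $\delta^2\Delta$ and let $P=A^*+(\beta D/|U|)J$. This matrix is admissible, and $\|P\|\le(1+\beta)D+\delta^2\Delta$.

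Apply Lemma 5.1 with accuracy $\delta^8$ and $k\in[\delta^{-21},2\delta^{-21}]$, and store the $O(k|U|/\delta^4)$ edges of $X_0$. Give each hash class $\ell=\lfloor C/q\rfloor\ge\delta k/4$ colors of its own. Search for a partial coloring of the classes whose uncolored set satisfies $\|P[B]\|\le D'-\delta^2\Delta$. This implies both claims, since $\|P[B]\|$ is at least $\|A^*[B]\|$ and at least $\beta D|B|/|U|$. It remains to show that such a coloring exists.

Let $Z$ be the set of nodes with $X_0$-degree above $k/\delta^2$, and obtain $X'$ from $X_0$ by removing their edges. With $\ell'=(1-\delta^2)\ell$, define
$$Y=\frac{X'}{4\ell'}+\Pi_Z+\delta^2I .$$
Then $\|Y\|=O(\delta^{-3})$, and $Y\le X_0/(4\ell')+(\delta^2/k)D_0+\delta^2I$ entrywise. By Lemma 5.1, all nonnegative vectors $z,z'$ satisfy
$$(Pz)^\top Y(Pz')\le\theta\|Pz\|\|Pz'\|+O(\delta^7\Delta^2)\|z\|\|z'\|,\qquad\text{where }\theta=\frac D{4C}+O(\delta^2).$$

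The matrix $PY$ is positive. Let $y>0$ be its unit Perron vector, with eigenvalue $\mu$. Take $z=y$ and $z'=Yy/\mu$, so that $Pz'=y$. We get $\mu\le\theta\|P\|+O(\delta^4\Delta^2)/\mu$, and hence
$$\mu\le(1+\beta)\frac{D^2}{4C}+O(\delta^2\Delta).$$

Give each $v\notin Z$ an independent time, uniform in $[0,1/y_v]$. Keep $v$ if fewer than $\ell$ of its $X'$-neighbors are earlier. The kept nodes can be colored greedily. Let $B$ consist of all other nodes.

Put $w=(X'y)_v/y_v$. If $v$ has time $\tau/y_v$, its expected number of earlier neighbors is at most $\tau w$. When $\tau w\le\ell'$, Chebyshev's inequality bounds the failure probability by $1/(\delta^4\ell)\le\delta^2$. Using $1-1/x\le x/4$,
$$\Pr(v\in B)\le\delta^2+\max(0,1-\ell'/w)\le\delta^2+\frac w{4\ell'} .$$
Thus $F=\mathbb E\,\Pi_B$ satisfies $Fy\le Yy$ entrywise, including on $Z$. So $PFy\le\mu y$, which gives $\rho(PF)\le\mu$. Each event shares variables with at most $(k/\delta^2+1)^2\le\Delta^{1/4}$ others, and Lemma 5.2 completes the proof. ∎

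*Proof of Proposition 3.1.* Let $y_0=\lceil L/\sigma\rceil^4$.

**Halving.** While $D>\Delta/y_0$, apply Lemma 5.3 with $\beta=\delta=y_0^{-2}$ and $C=\lceil D/2\rceil$. Then $D'\le D/2+2\delta\Delta$. This takes $O(\log y_0)=O(\log\log n)$ steps. In terms of the initial $D$, it uses $D+O(\delta\Delta\log y_0)\le D+\sigma\Delta/2$ colors.

**Feedback.** Starting from $y=y_0$, we maintain
$$\lambda(U)\le\Delta/y\qquad\text{and}\qquad|U|\le n(y_0/y)^{2c_1}.$$
Apply Lemma 5.3 with $D=\Delta/y$, $\beta=1$, $\delta=y^{-2}$ and $C=\lceil\Delta/\sqrt y\rceil$. The memory is at most $ny_0^{2c_1}=\widetilde O(n)$. Both bounds shrink by a factor $\sqrt y$, so we may replace $y$ by $\lfloor y^{1+1/(4c_1)}\rfloor$.

After $O(\log\log\Delta)$ steps, $y$ exceeds $\Delta^{1/400}$ and $U$ is negligible. These steps use $O(\Delta/\sqrt{y_0})\le\sigma\Delta/2$ colors. ∎

## 6 Generating Slack

This section proves Proposition 3.2. We write $A$ for $A[S]$. We assume $|S|>\Delta/2$, since otherwise distinct colors suffice. For a large constant $c_2$, set
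$$w=\lceil c_2L/\varepsilon^2\rceil,\quad s_0=32L^2w^2,\quad\xi=\Big(\frac\varepsilon{100L}\Big)^2,\quad\gamma=\frac{\xi^6}{s_0^2},\quad\delta=\gamma^4 .$$

**Lemma 6.1.** *For some $p\in[\gamma^2,2\gamma^2]$, we can spend $O(1)$ passes and $p\Delta$ colors to leave an uncolored set $B\subseteq S$ with $\lambda(B)\le(1-p-\gamma p/2)\Delta$.*

Proposition 3.2 follows by applying Proposition 3.1 to $B$ with $\sigma=\alpha=\gamma^3/4$.

### 6.1 Choosing the Samples

Compute a proxy $A^*$ with error $\delta\Delta$ and let $P=A^*+(\delta\Delta/|S|)J$. Then $P$ is positive and admissible, with $\|P\|\le(1+\delta)\Delta$ and $\|P-A\|\le2\delta\Delta$. Apply Lemma 5.1 with accuracy $\delta$ and $k\in[\delta^{-3},2\delta^{-3}]$. Each direction has $\widetilde O(n)$ edges. Write $d_g(v)$ for the degree of $v$ in $X_g$.

Store $X_g$ for $g\in\{0,e_1,\dots,e_m\}$, where the $e_i$ form the standard basis. Let $k'=(1+\xi)k$. Obtain $W_g$ from $X_g/k'$ by removing the edges at nodes with $d_g(v)>k'$. Each $W_g$ is symmetric, with row sums at most $1$ and entries at most $1/k$.

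A *word* is a sequence of $2m$ directions
$$\omega=(b_me_m,\dots,b_1e_1,\;b'_1e_1,\dots,b'_me_m),\qquad b,b'\in\{0,1\}^m .$$
Let $R_\omega$ be the product of the matrices $W_g$ along $\omega$. Let $T_\omega=A\circ(R_\omega+R_\omega^\top)/2$, where $\circ$ is the entrywise product. This matrix measures the walks that end next to their start, and $\|T_\omega\|\le1$.

**Lemma 6.2.** *One pass finds a multiset $\Omega$ of $w$ words such that the average $T_\Omega$ of their matrices satisfies $\|PT_\Omega P\|\le(1-\varepsilon/4)\Delta^2$.*

*Proof.* Let $Q=\mathbb E_b\,W_{b_1e_1}\cdots W_{b_me_m}$, so that $\mathbb E_\omega R_\omega=Q^\top Q$. The row and column sums of $Q$ are at most $1$. Only $b=h(v)+h(a)$ contributes to $Q_{va}$, so $Q_{va}\le1/(qk)=1/\Delta$.

Item 2 of Lemma 2.4 therefore applies to every row of $Q$. For a unit vector $x$, Cauchy–Schwarz gives
$$x^\top(\mathbb E_\omega T_\omega)x=\sum_v\sum_{a,a'}A_{aa'}Q_{va}Q_{va'}x_ax_{a'}\le\sqrt{1-\varepsilon}\sum_{v,a}Q_{va}x_a^2\le1-\varepsilon/2 .$$
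By matrix Hoeffding, some $\Omega$ has $\|T_\Omega\|\le1-\varepsilon/3$.

As in Lemma 5.1, $PT_\omega P$ is the difference of two sums of positive semidefinite edge terms. The terms have norm $O(\Delta)$ and the sums have norm $O(\Delta^2)$. Lemma 2.1 with $\beta=\Theta(\varepsilon)$ and $R=\varepsilon^2\Delta/L^4$ estimates all $PT_\omega P$ within $\varepsilon\Delta^2/100$. We take the $\Omega$ with the smallest estimated norm. ∎

Let $\mathcal D$ consist of $0$, the $e_i$, and all prefix sums of words in $\Omega$. Store $X_g$ for every $g\in\mathcal D+\mathcal D$. The *shapes* are the sets $\{0,g\}$ with $g\in\mathcal D+\mathcal D$ and the sets $\{0,g,g'\}$ with $g,g'\in\mathcal D$. There are $s\le s_0$ shapes, including $\{0\}$.

For a shape $\Sigma$ and $c\in\mathbb F_2^m$, the corresponding *sample* is the subgraph induced by $h^{-1}(c+\Sigma)$. All its edges are stored. Node $v$ lies in one sample of shape $\Sigma$ for each *role* $\sigma\in\Sigma$, namely the one with $c=h(v)+\sigma$.

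Each sample gets $\ell=\lceil\gamma^2k/s\rceil$ colors of its own. With $p=s\ell/k$, this makes $p\Delta$ colors in total. The algorithm searches for a partial coloring of the samples with $\|P[B]\|\le(1-p-\gamma p)\Delta+\Delta^{0.9}$, which implies Lemma 6.1. We now show that one exists.

### 6.2 Gaining From Induced Paths

We refine the random-order proof of the Caro–Wei bound [Car79, Wei81]. Fix a sample of shape $\Sigma$ and let $\bar k=|\Sigma|k$. For a node $v$ of degree $d$ in the sample, put $x_v=(d+1)/\bar k$. Discard the nodes with $x_v>3$. Let $o_v$ count the induced paths $(v,u,u')$ in what remains, with $o_v=0$ if $v$ is discarded.

Run the greedy independent set algorithm in a random order. It selects $v$ if $v$ comes first in its closed neighborhood $N[v]$. It also selects $v$ if, for an induced path $(v,u,u')$, the first three nodes of $N[v]\cup N[u]\cup N[u']$ are $u',u,v$ in this order. These events are disjoint, and each event of the second kind has probability at least $(9\bar k)^{-3}$.

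After independent thinning, we obtain a random independent set containing $v$ with probability exactly $\psi_v/\bar k$. Here $\psi_v=0$ if $x_v>3$, and otherwise
$$\psi_v=\min(3,1/x_v)+\frac{o_v}{729\bar k^2}\le4 .$$
In both cases we can write
$$\psi_v=2-x_v+\kappa_v+\frac{o_v}{729\bar k^2},\tag{3}$$
where
$$\kappa_v\ge\tfrac13\min\big(1,(x_v-1)^2\big)\qquad\text{and}\qquad x_v\le3+\kappa_v .$$
Indeed, $\kappa_v$ equals $1+x_v$, $(x_v-1)^2/x_v$ and $x_v-2$ on the ranges $x_v<1/3$, $1/3\le x_v\le3$ and $x_v>3$, respectively.

Draw such a set independently for every color of every sample. A node takes any color whose set contains it, and $B$ consists of the nodes in no set. Let $\bar\psi_v$ be the mean of $\psi_v$ over a uniform shape and then a uniform role. The expected number of sets containing $v$ is $p\bar\psi_v\le4p$. So $F=\mathbb E\,\Pi_B$ satisfies
$$1-4p\le F_{vv}\le1-p\bar\psi_v+16p^2 .\tag{4}$$
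Each event $v\in B$ shares variables with at most $3s(9k)^6\le\Delta^{1/4}$ others. By Lemma 5.2, it suffices to prove the following.

**Lemma 6.3.** $\rho(PF)\le(1-p-\gamma p)\Delta$.

*Proof.* Suppose instead that $PFy=\mu y$ for a positive unit vector $y$, with $\mu>(1-p-\gamma p)\Delta$. Write $\langle f\rangle=\sum_vy_v^2f_v$.

**The samples have few induced paths.** By (4), $\|Py-\Delta y\|=O(p\Delta)$. Hence
$$\mu=y^\top Py-(Py)^\top(I-F)y\le\big(1+\delta-p\langle\bar\psi\rangle+O(p^2)\big)\Delta ,$$
which gives $\langle\bar\psi\rangle\le1+2\gamma$.

Also $y=Pz$ with $z=Fy/\mu$ and $\|z\|\le2/\Delta$. So Lemma 5.1 gives, for all $g$,
$$\langle d_g\rangle\le(1+4\delta)k\qquad\text{and}\qquad y^\top X_gy\ge(1-O(p))k .\tag{5}$$
In particular, $\langle x\rangle\le1+5\delta$ for every shape and role. By (3), the mean of $\langle\kappa+o/(729\bar k^2)\rangle$ over shapes and roles is at most $3\gamma$. Its terms are nonnegative, so every shape and role has
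$$\langle\kappa\rangle=O(s\gamma)\qquad\text{and}\qquad\langle o\rangle=O(s\gamma k^2).\tag{6}$$

**Walks rarely stop.** Let $Z$ be the set of nodes with $d_g(v)>k'$ for some stored direction $g$. For such a node, either $|x_v-1|\ge\xi/2$ in shape $\{0\}$, or $x_v\ge1+\xi/4$ in shape $\{0,g\}$ with role $0$. Summing (6) over shapes gives
$$\sum_{v\in Z}y_v^2=O(s^2\gamma/\xi^2)=O(\xi^4).$$
Since $d_g(v)\le2k(3+\kappa_v)$ in shape $\{0,g\}$, we also have $\sum_{v\in Z}y_v^2d_g(v)=O(\xi^4k)$. By Cauchy–Schwarz and (5), the edges meeting $Z$ contribute $O(\xi^2k)$ to $y^\top X_gy$.

Obtain $W'_g$ from $W_g$ by removing the edges that meet $Z$. Then $y^\top W'_gy\ge1-2\xi$ and $\|W'_g\|\le1$, so $\|W'_gy-y\|\le2\sqrt\xi$. Fix $\omega\in\Omega$, and let $R'$ be the product of the $W'_g$ along $\omega$. Then $R'\le R_\omega$ entrywise, and
$$y^\top R'y\ge1-4m\sqrt\xi .$$

**Walks stay next to their start.** Consider a walk $v=v_0,v_1,\dots,v_{2m}$ counted by $R'$ that ends outside $N(v)$. Let $i\ge2$ be the first positive index with $v_i\notin N(v)$. Either $v_i=v$, or $(v,v_{i-1},v_i)$ is an induced path.

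In the second case, the path lies in a sample whose shape consists of $0$ and two consecutive prefix sums of $\omega$, and $v$ has role $0$. Its nodes avoid $Z$, so none was discarded.

The total weight of walks from $v$ that are at a given node after a given positive number of steps is at most $1/k$. Step $i$ therefore accounts for weight at most $1/k+o_v/k^2$. By (6),
$$\sum_vy_v^2\sum_{u\notin N(v)}R'_{vu}=O\big(m(1/k+s\gamma)\big)\le\xi .$$
The column sums of $R'$ are at most $1$. So, by Cauchy–Schwarz, non-adjacent pairs contribute at most $\sqrt\xi$ to $y^\top R'y$. It follows that $y^\top T_\omega y\ge1-5m\sqrt\xi\ge1-\varepsilon/20$ for every $\omega\in\Omega$.

However, $\|y-Py/\Delta\|=O(p)$, so Lemma 6.2 gives $y^\top T_\Omega y\le1-\varepsilon/4+O(p)$. This is a contradiction. ∎

## 7 Coloring the Last Nodes

*Proof of Proposition 3.4.* Let $U$ be the uncolored set, with $u=|U|\le n/\Delta^c$, and let $r=\lceil\Delta^{c/14}\rceil$. We show how $O(1)$ passes reduce $u$ to $O(u/r)$. After $O(1)$ repetitions, $u\le n/\Delta$. We then store all edges meeting $U$ and finish greedily.

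Following [ACGS23], each active node holds a block of colors that we refine. Split $[\Delta+1]$ recursively into at most $r$ parts, reaching single colors at depth $O(1)$. Initially, all nodes of $U$ are active and hold the root block.

Let $s(v)$ be the size of the block of $v$, minus the number of neighbors with a color in that block. The *rivals* of $v$ are its active neighbors with the same block, and $d(v)$ is their number. The *margin* is at least $\epsilon$ if all active nodes have $s(v)\ge1$ and $d(v)\le(1-\epsilon)s(v)$. When blocks are single colors and the margin is positive, every active node can adopt its color.

**Finding moves.** A *move* deactivates some nodes and gives each other node one of at most $r$ sub-blocks. Write $d'$ and $s'$ for the new values. One pass computes $d$ and all possible values of $s'$.

Suppose some move deactivates $x$ nodes, has margin $\epsilon=\Theta(r^{-2})$, and has $s'(v)\ge\max(1,\epsilon d(v)/r)$ for all remaining $v$. We claim that we can find a move with margin $\epsilon/2$ that deactivates $x+O(u/r)$ nodes.

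Let $d_Y(v)$ count the rivals of $v$ in $Y$, and put $\delta=r^{-7}$. Group the ordered pairs $(v,v')$ of rivals by $j=\lfloor\log_2d(v)\rfloor$. In each group, apply Lemma 2.1 to the scalars $\mathbf 1(v\in X,v'\in Y)\,2^j/d(v)$, indexed by $X,Y\subseteq U$. Use $\beta=\Theta(\delta/L)$ and $R=\delta^22^j/L^{6}$. This stores $\widetilde O(u/\delta^2)=\widetilde O(n)$ items. Choosing $X$ according to the sign of the error, we get estimates with
$$\sum_{v:\,d(v)>0}\frac{|\tilde d_Y(v)-d_Y(v)|}{d(v)}\le2\delta u\qquad\text{for all }Y\subseteq U .$$

For any move satisfying the lower bound on $s'$, we have $\epsilon s'(v)/4=\Omega(r^{-5})\,d(v)$. So the estimate of $d'(v)$ errs by more than $\epsilon s'(v)/4$ for at most $b=O(r^6\delta u)=O(u/r)$ nodes.

Search for such a move with at most $x$ deactivations in which all but $b$ nodes have $\tilde d'(v)\le(1-3\epsilon/4)s'(v)$. The assumed move qualifies. In the move we find, at most $2b$ nodes violate margin $\epsilon/2$. One more pass identifies and deactivates them, which proves the claim.

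**Creating a margin.** Initially $s(v)\ge d(v)+1$. Keep the root block and deactivate each node with probability $1/r$. Nodes with $d(v)<r^2$ already have margin $r^{-2}$. By Chebyshev's inequality, any other node loses at least $d(v)/(2r)$ rivals, except with probability $4/r$. Hence some move has margin $r^{-2}$ and deactivates at most $5u/r$ nodes.

**Refining blocks.** Suppose the margin is $\epsilon$. Let $s_j(v)$ be the value of $s'$ for sub-block $j$, so that $\sum_js_j(v)=s(v)$. Allow $j$ for $v$ if $s_j(v)\ge\epsilon s(v)/(2r)$, and put $t_j(v)=(1-\epsilon/2)s_j(v)$. The allowed values $t_j(v)$ sum to at least $(1-\epsilon/2)^2s(v)\ge d(v)$.

As in [Lov66], choose allowed sub-blocks $j(v)$ to minimize the number of rival pairs sharing a sub-block, minus $\sum_vt_{j(v)}(v)$. Let $d_j(v)$ count the rivals of $v$ in sub-block $j$. At the minimum, $j(v)$ minimizes $d_j(v)-t_j(v)$ among the allowed $j$. These differences sum to at most zero, so $d'(v)\le t_{j(v)}(v)$. This move has margin $\epsilon/2$ and deactivates no node.

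By the claim, each level divides the margin by four and deactivates $O(u/r)$ nodes. There are $O(1)$ levels, so the margin stays $\Theta(r^{-2})$, and all but $O(u/r)$ nodes are colored. ∎

## References

- [ACGS23] S. Assadi, A. Chakrabarti, P. Ghosh, M. Stoeckl. Coloring in graph streams via deterministic and adversarially robust algorithms. PODS 2023.
- [ACK19] S. Assadi, Y. Chen, S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. SODA 2019.
- [ACS22] S. Assadi, A. Chen, G. Sun. Deterministic graph coloring in the streaming model. STOC 2022.
- [AKP25] S. Assadi, S. Khanna, A. Putterman. Correlation clustering and (de)sparsification: graph sketches can match classical algorithms. STOC 2025.
- [Ber84] S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. Inf. Process. Lett., 1984.
- [Bor77] A. Borodin. On relating time and space to size and depth. SIAM J. Comput., 1977.
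- [Car79] Y. Caro. New results on the independence number. Technical report, Tel Aviv University, 1979.
- [CCZ26] S. Chechik, H. Chen, T. Zhang. Faster deterministic streaming vertex coloring. arXiv:2605.07644, 2026.
- [CM96] B. Chazelle, J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. J. Algorithms, 1996.
- [FGHKN23] M. Flin, M. Ghaffari, M. M. Halldórsson, F. Kuhn, A. Nolin. Coloring fast with broadcasts. SPAA 2023.
- [FHN23] M. Flin, M. M. Halldórsson, A. Nolin. Fast coloring despite congested relays. DISC 2023.
- [Fri08] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. Memoirs of the AMS, 2008.
- [HKNT22] M. M. Halldórsson, F. Kuhn, A. Nolin, T. Tonoyan. Near-optimal distributed degree+1 coloring. STOC 2022.
- [Lov66] L. Lovász. On decomposition of graphs. Studia Sci. Math. Hungar., 1966.
- [MG82] J. Misra, D. Gries. Finding repeated elements. Sci. Comput. Program., 1982.
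- [Reed98] B. Reed. $\omega$, $\Delta$, and $\chi$. J. Graph Theory, 1998.
- [RRS06] V. Rödl, A. Ruciński, E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. Combin. Probab. Comput., 2006.
- [Sav70] W. Savitch. Relationships between nondeterministic and deterministic tape complexities. J. Comput. Syst. Sci., 1970.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
- [Upf94] E. Upfal. Tolerating a linear number of faults in networks of bounded degree. Inf. Comput., 1994.
- [Wei81] V. K. Wei. A lower bound on the stability number of a simple graph. Bell Laboratories technical memorandum, 1981.

## A Summaries of the Stream

*Proof of Lemma 2.1.* We use the merge-and-halve scheme of [CM96]. Let $\beta_0=\beta/(8L)$ and $\kappa=C\Lambda/\beta_0^2$ for a large constant $C$.

Consider an even number of items, whose matrices for an index $s$ sum to $M$. Pair the items, keep a random one from each pair, and double its weight. Conjugate by $(M+\kappa I)^{-1/2}$. Each item becomes a matrix $N_e$ with $\|N_e\|\le1/\kappa$, and $\sum N_e\preceq I$. The error is a sum of terms $\pm(N_e-N_{e'})$ whose squares sum to at most $(2/\kappa)I$. By matrix Hoeffding and a union bound, some choice has error within $\pm\beta_0(M+\kappa I)$ for all indices. We find it by search.

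Keep one buffer of capacity $2\lceil m/R\rceil$ for each weight $2^i$. When a buffer fills, halve it and pass the result to the next. There are at most $2L$ levels of halving, and level $i$ is halved at most $R/2^i$ times. Each level thus contributes relative error $\beta_0$ and additive error $R\beta_0\kappa I$. Compounding over the levels proves the lemma. ∎

*Proof of Lemma 2.2.* An edge $ab$ contributes $(\mathbf e_a+\mathbf e_b)(\mathbf e_a+\mathbf e_b)^\top-(\mathbf e_a\mathbf e_a^\top+\mathbf e_b\mathbf e_b^\top)$ to the adjacency matrix. Apply Lemma 2.1 to both parts, with $\beta=\Theta(\delta)$ and $R=\delta^2\Delta/L^4$. This gives a one-pass algorithm $\mathcal S$ that approximates any graph on $U$ of maximum degree at most $\Delta$ within spectral error $\delta\Delta/4$. Run it on $G[U]$ to obtain $\widetilde A$.

Now consider a machine that reads one adjacency bit for each pair of $U$, in lexicographic order. It tracks degrees and feeds the edges to $\mathcal S$. It accepts if all degrees are at most $\Delta$ and the output of $\mathcal S$ is within $\delta\Delta/2$ of $\widetilde A$. It accepts $G[U]$, and every graph it accepts is a valid proxy.

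Its states have $b=|U|\operatorname{poly}(L/\delta)$ bits, and it reads fewer than $n^2$ bits. Savitch's recursion [Sav70] decides reachability between states in $O(bL)$ space. Take the first reachable accepting state, and recursively the first valid midpoint. This defines one canonical accepted graph, any adjacency bit of which can be recomputed in $O(bL)$ space. ∎

*Proof of Lemma 2.3.* Let $t=2L^2$, and draw the variables from a $2t$-wise independent uniform family with $\operatorname{poly}(L)$-bit seeds. For a range of arbitrary size, take a product of polynomial families over its prime-power factors.

Put $\mu_Z=0$ for one-sided conditions. The moment $\mathbb E(Z-\mu_Z)^t$ is the same as under full independence, so it is at most $\tau_Z^t+n^{O(t)}e^{-L^4}\le2\tau_Z^t$. By Markov's inequality and a union bound, some seed meets all conditions within a factor $1+\beta/4$.

Apply Lemma 2.1 to the edge terms, indexed by seeds and statistics. Use a small constant relative error and $R=\tau/\operatorname{poly}(L)$. The estimates then distinguish $Z\le(1+\beta/4)\tau_Z$ from $Z>(1+\beta)\tau_Z$. We search for a seed that passes all tests. ∎

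## B Almost-Clique Decomposition

*Proof of Lemma 2.4.* Compute a proxy $A^*$ with error $\varepsilon\Delta$. A *candidate* is a set $C$ with $|C|\le\Delta$ and $\mathbf 1_C^\top A^*\mathbf 1_C\ge(1-3\varepsilon)\Delta^2$. Its *core* $K$ consists of its nodes that have at least $(1-\eta/4)\Delta$ neighbors in $C$, in the graph $G$.

Since $\sum_{v\in C}(\Delta-|N(v)\cap C|)\le4\varepsilon\Delta^2$, we have $|C\setminus K|\le16\varepsilon\Delta/\eta=\eta\Delta/4$. So $K$ is nonempty, and each of its nodes has at least $(1-\eta/2)\Delta$ neighbors in $K$. This gives item 1.

Greedily choose a maximal family of candidates whose pairwise intersections have size at most $\Delta/2$. Their cores are disjoint, because a common core node would force a larger intersection. The family therefore has $O(n/\Delta)$ members and fits in memory. A second pass computes the cores, which are the almost-cliques. Let $S$ consist of all other nodes.

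The set $S$ contains no candidate. By maximality, such a candidate would meet a chosen one in more than $\Delta/2$ nodes, and hence meet its core.

Suppose $x$ violates item 2. Sample each $v\in S$ independently with probability $\Delta x_v$, and remove nodes until at most $\Delta$ remain. In expectation, at most $\sqrt\Delta$ nodes are removed. So some outcome $C\subseteq S$ has
$$\mathbf 1_C^\top A\mathbf 1_C\ge(1-\varepsilon)\Delta^2-2\Delta^{3/2}\ge(1-2\varepsilon)\Delta^2 .$$
Then $C$ is a candidate, a contradiction. ∎
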